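\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sym}[1]{\mathcal{S}_{#1}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dd}{\mbox{-}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Finite enumeration schemes for vincular patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which vincular patterns admit a finite enumeration scheme. Baxter and Pudwell guarantee a finite scheme for every finite set of patterns having no dash except possibly before the last letter. We prove that the guarantee survives when a fixed sequence of consecutive patterns is placed, as a direct sum, in front of every pattern in the set, and we bound the depth by a polynomial in the pattern length. For a single pattern this is best possible: a finite scheme exists if and only if, at each dash followed by two or more letters, the letters on the left are all smaller or all larger than those on the right. We also show that the existence of a finite scheme is decidable for finite sets of classical patterns and undecidable for finite sets of vincular patterns.
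\end{abstract}

\section{Introduction}

An enumeration scheme is a system of recurrences which, when it is finite, counts the permutations avoiding a set of patterns in polynomial time. In this paper we study when a finite scheme exists.

Write $[n]=\{1,\dotsc,n\}$ and let $\Sym{n}$ be the set of permutations of $[n]$. A \emph{word} is a sequence of distinct real numbers, finite unless stated otherwise. A \emph{factor} is a subsequence occupying adjacent positions. The \emph{reduction} $\red(w)$ is the permutation whose letters have the same relative order as those of $w$, and $u\sim w$ means $\red(u)=\red(w)$.

A \emph{vincular pattern} \cite{BS} is a permutation $\sigma$ with dashes between some neighboring letters. A \emph{copy} of $\sigma$ in $w$ is a subsequence with reduction $\sigma$ in which neighbors not divided by a dash are adjacent in $w$. A pattern is \emph{consecutive} if it has no dashes and \emph{classical} if it has all possible dashes. A word \emph{avoids} a set $B$ if it has no copy of any pattern in $B$, and otherwise it \emph{contains} $B$. The \emph{complement} of a pattern reverses the order of the values and leaves the dashes in place.

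For patterns $\alpha$ and $\tau$, let $\alpha\oplus\tau$ consist of $\alpha$, a dash, and then $\tau$ with every letter increased by $|\alpha|$. For example, $21\oplus 13\dd2=21\dd35\dd4$. We call a pattern \emph{basic} if it is consecutive or if its only dash immediately precedes its last letter. We call it \emph{stacked} if it or its complement has the form
\[
 \beta_1\oplus\dotsb\oplus\beta_r\oplus\tau,
 \qquad r\geq 0,\quad \beta_1,\dotsc,\beta_r\text{ consecutive},\quad \tau\text{ basic}.
\]
A dash \emph{separates} if all letters to its left are smaller than all letters to its right, or all are larger. Comparing the first and last letters shows that the separating dashes of a pattern are all of the same kind. Hence a pattern is stacked if and only if every dash followed by at least two letters separates. Thus $132\dd4\dd68\dd7$ is stacked, while $13\dd24$ is not.

Schemes are due to Zeilberger \cite{Z}, and Vatter \cite{V} strengthened them with gap vectors. Vatter showed that a classical set with a finitely labeled generating tree has a finite scheme, gave examples with no finite scheme, and noted that no characterization was known. Baxter and Pudwell \cite{BP} adapted schemes to vincular patterns. Their main theorem \cite[Section 4]{BP} states that every finite set of basic patterns admits a finite scheme. They treated further patterns by computer and left open how to tell in advance whether a finite scheme exists. Later work has refined schemes by permutation statistics \cite{Bax} or reached new classical patterns with other kinds of recurrences, such as Biers-Ariel's flexible schemes \cite{BA} and \'Ulfarsson's protected tails \cite{U}. We know of no earlier enlargement of the family of Baxter and Pudwell.

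Section \ref{sec:review} reviews schemes. Section \ref{sec:success} proves our main result, Theorem \ref{thm:main}, which gives a finite scheme for $\{\beta_1\oplus\dotsb\oplus\beta_r\oplus\tau:\tau\in C\}$ whenever $C$ is a finite set of basic patterns. The sets of Baxter and Pudwell are the case $r=0$. Section \ref{sec:failure} shows that a single pattern admits a finite scheme if and only if it is stacked (Theorem \ref{thm:single}). Section \ref{sec:limits} addresses the open question for arbitrary finite sets: it is decidable for classical patterns (Theorem \ref{thm:classical}) and undecidable for vincular patterns (Theorem \ref{thm:undec}). Section \ref{sec:rates} compares the classification with the computer data of \cite{BP}.

\section{A Review of Enumeration Schemes}\label{sec:review}

We use the definitions of \cite{BP}. We state them for words with real letters, so that nothing needs to be relabeled after a deletion.

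\subsection{Gap Vectors and Reversible Deletions}

Fix a set of patterns $B$. Consider a word $w$ with $\red(w)=p\in\Sym{k}$, together with a finite set $T$ of further letters which are to follow it. The pair $(w,T)$ is \emph{feasible} if $wu$ avoids $B$ for some ordering $u$ of $T$. The letters of $w$ cut the real line into $k+1$ intervals, and the \emph{spacing vector} $\vec g(w,T)\in\mathbb{N}^{k+1}$ lists how many elements of $T$ lie in each.

A vector $\vec v\in\mathbb{N}^{k+1}$ is a \emph{gap vector} for $p$ if no pair with $w\sim p$ and $\vec g(w,T)\geq\vec v$ (componentwise) is feasible. A pair with $\vec g(w,T)\geq \vec v$ \emph{satisfies the criterion} for $\vec v$. The \emph{norm} of $\vec v$ is the sum of its entries. If $p$ contains $B$, then $\vec 0$ is a gap vector.

For $R\subseteq[k]$, let $d_R(w)$ be $w$ with the letters in positions $R$ removed.

\begin{definition}
The set $R$ is \emph{reversibly deletable} for $p$ if, whenever $w\sim p$ and $(w,T)$ satisfies no gap vector criterion, every ordering $u$ of $T$ has the property
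\[
 wu\text{ avoids }B\iff d_R(w)\,u\text{ avoids }B.
\]
\end{definition}

In \cite{BP} this is also paraphrased as a requirement on feasible pairs only, which is formally weaker. Our constructions meet the stronger requirement and our impossibility proofs use only the weaker one. All of our results therefore hold under either reading.

\subsection{Finite Schemes}

An \emph{enumeration scheme} for $B$ is a set $E$ of triples $(p,G_p,R_p)$, where $G_p$ is a basis of gap vectors for the permutation $p$ and $R_p$ is reversibly deletable for $p$, such that:
\begin{enumerate}
 \item $E$ contains $(\epsilon,\emptyset,\emptyset)$, where $\epsilon$ is the empty permutation.
 \item If $R_p=\emptyset$ and $\vec 0\notin G_p$, then $E$ has a triple for every $p'\in\Sym{|p|+1}$ whose first $|p|$ letters reduce to $p$.
 \item If $R_p\neq\emptyset$, then $E$ has a triple for $\red(d_{R_p}(p))$.
\end{enumerate}
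The \emph{depth} of a finite scheme is the greatest length of a permutation $p$ in it. Negating all letters shows that $B$ and its set of complements admit schemes of the same depths.

We use one lemma to build schemes and another to rule them out.

\begin{lemma}\label{lem:build}
If every $p\in\Sym{D}$ either contains $B$ or has a non-empty reversibly deletable set, then $B$ admits a scheme of depth at most $D$.
\end{lemma}

\begin{proof}
Take a triple for every permutation $p$ of length at most $D$. For $p\neq\epsilon$, let $G_p$ be the finite set of minimal gap vectors. Choose $R_p$ non-empty when $|p|=D$ and $p$ avoids $B$, and empty otherwise. Then conditions 1--3 hold.
\end{proof}

\begin{lemma}\label{lem:memory}
Suppose $B$ admits a scheme of depth $D$. Then every word $w$ has a subsequence $w'$ of length at most $D$ such that, whenever $(w,T)$ is feasible and $u$ is any ordering of $T$, the word $wu$ avoids $B$ if and only if $w'u$ does.
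\end{lemma}

\begin{proof}
We use induction on $|w|$. We may assume that $|w|>D$ and that some pair $(w,T)$ is feasible. By conditions 1 and 2 we can write $w=xy$ so that $p=\red(x)$ has a triple with $R_p\neq\emptyset$ or $\vec 0\in G_p$.

For every feasible $(w,T)$, the word $x$ forms a feasible pair with the set of letters of $y$ and $T$. Hence $\vec0\notin G_p$. Moreover, for each ordering $u$ of $T$, the word $wu$ avoids $B$ if and only if $d_{R_p}(x)yu$ does. In particular $(d_{R_p}(x)y,T)$ is feasible. Now apply the induction hypothesis to the shorter word $d_{R_p}(x)y$.
\end{proof}

\section{Cases of Guaranteed Success}\label{sec:success}

The schemes in the theorem of Baxter and Pudwell delete only the first letter of a prefix. This is not enough for a pattern such as $21\dd43$, since the descent with the lowest top may come at the very start and must be remembered. We therefore have to delete interior letters, and doing so can create copies. For example, $25143$ avoids $21\dd43$ until its $5$ is deleted. We first overcome this difficulty for one consecutive pattern, and then reduce the general case to that one.

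\subsection{Shortening Words}

Fix a consecutive pattern $\beta$ of length $m$. A word $v$ avoiding $\beta$ is \emph{shortenable} if some proper subsequence of $v$ avoids $\beta$ and retains the first $m$ and last $m$ letters of $v$. We will show that every sufficiently long word avoiding $\beta$ is shortenable.

Let $A$ be the largest number of consecutive ascents in $\beta$, and $A'$ the largest number of consecutive descents. A word is \emph{rich} if it has $A$ consecutive ascents and also $A'$ consecutive descents. A word which is not rich avoids $\beta$.

\begin{lemma}\label{lem:poor}
If $v$ avoids $\beta$ and has a factor $f$ of length $2m+4$ which is not rich, then $v$ is shortenable.
\end{lemma}

\begin{proof}
Consider the four middle letters of $f$. If one of them lies between its two neighbors in value, delete it. Otherwise they are alternately peaks and valleys, so they include a peak, a valley and a peak in succession. In this case delete the valley and the lower of the two peaks.

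Record the ascents and descents of $f$ by the symbols $\mathsf U$ and $\mathsf D$. The deletion replaces $\mathsf{UU}$ by $\mathsf U$, or $\mathsf{DD}$ by $\mathsf D$, or $\mathsf{UDUD}$ by $\mathsf{UD}$. Thus the resulting word $f'$ is still not rich, and it avoids $\beta$. Since $m$ letters remain at each end of $f$, every factor of length $m$ in the shortened $v$ is a factor of $v$ or of $f'$.
\end{proof}

When all such factors are rich, we instead replace the middle of $v$ by a sparse subsequence. Suppose that $\beta$ is not monotone, so that $m\geq3$ and $A,A'\leq m-2$. Suppose that $v$ avoids $\beta$ and has disjoint rich factors $V_0,\dotsc,V_{4m+1}$ of length $2m+4$, listed from left to right, none of which meets the first or last $m$ letters of $v$. Let $M_i$ and $\mu_i$ be the largest and smallest letters of $V_i$.

A \emph{bridge} is a subsequence $z$ of $v$ with at least $m$ letters, taken from distinct factors among $V_1,\dotsc,V_{4m}$. It \emph{attaches on the left} if $xz$ avoids $\beta$ for some prefix $x$ of $v$ which has length at least $m$ and ends before $z$ begins. Attaching \emph{on the right} is defined symmetrically, using a suffix $y$.

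If a bridge attaches on both sides, then $v$ is shortenable. Indeed, every factor of length $m$ in $xzy$ lies in $xz$ or in $zy$, and $xzy$ keeps only one letter of the $V_i$ containing $z_2$.

\begin{lemma}\label{lem:attach}
Let $z$ be a monotone bridge. It attaches on the left in each of these cases:
\begin{itemize}
 \item[(L1)] The last two letters of $\beta$ run in the direction opposite to $z$.
 \item[(L2)] $z$ is increasing and lies above $M_0$, or is decreasing and lies below $\mu_0$.
\end{itemize}
It attaches on the right in each of these cases:
\begin{itemize}
 \item[(R1)] The first two letters of $\beta$ run in the direction opposite to $z$.
 \item[(R2)] $z$ is increasing and lies below $\mu_{4m+1}$, or is decreasing and lies above $M_{4m+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (L1), let $x$ consist of all letters before $z_1$. A factor of $xz$ which is not a factor of $v$ ends with two letters of $z$, so it is not a copy of $\beta$.

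For (L2) with $z$ increasing, let $x$ end with $A$ consecutive ascents of $V_0$. A factor of $xz$ of length $m$ which meets $z$ then ends with $A+1$ consecutive ascents, so it is not a copy of $\beta$. The decreasing case is the same with descents. Cases (R1) and (R2) follow by reversal.
\end{proof}

Let
\[
 N(m)=2m+(2m+4)\bigl((4m+1)^4+1\bigr).
\]
The two lemmas together yield the following proposition.

\begin{proposition}\label{prop:shorten}
Every word $v$ of length at least $N(m)$ which avoids $\beta$ is shortenable.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:poor} we may assume that every factor of length $2m+4$ is rich. Since $v$ avoids $\beta$, it follows that $\beta$ is not monotone.

Choose $(4m+1)^4+1$ disjoint factors of length $2m+4$ away from the first and last $m$ letters. The Erd\H{o}s--Szekeres theorem \cite{ES} says that any $n^2+1$ distinct numbers include a monotone subsequence of length $n+1$. Applying it twice gives $V_0,\dotsc,V_{4m+1}$ such that both $(M_i)$ and $(\mu_i)$ are monotone. Consider the upper bridge $M_1\dotsm M_{4m}$ and the lower bridge $\mu_1\dotsm\mu_{4m}$.

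\emph{Case 1: the maxima increase and the minima decrease.} Both bridges attach on the left by (L2), and one of them attaches on the right by (R1).

\emph{Case 2: the maxima decrease and the minima increase.} Both bridges attach on the right by (R2), and one of them attaches on the left by (L1).

\emph{Case 3: the two sequences have the same direction.} After complementing if necessary, both increase. Every bridge of maxima attaches on the left by (L2), and every bridge of minima attaches on the right by (R2). By (R1) and (L1) we are done unless $\beta$ begins and ends with an ascent, so assume that it does. Notice that a bridge made of $m$ maxima followed by $m$ minima attaches on both sides as soon as the bridge itself avoids $\beta$.

If $M_m<\mu_{3m+1}$, then the bridge $M_1\dotsm M_m\,\mu_{3m+1}\dotsm\mu_{4m}$ is increasing, and so it avoids $\beta$. Otherwise consider the bridge
\[
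 M_{m+1}\dotsm M_{2m}\;\mu_{2m+1}\dotsm\mu_{3m},
\]
whose first half lies entirely above its second half. It avoids $\beta$ unless $\beta=(q+1)\dotsm m\,1\dotsm q$ for some $q$ with $2\leq q\leq m-2$.

For this last kind of pattern take $z=M_{m+1}\dotsm M_{2m}$, which attaches on the left. We have $\mu_{2m+1}<M_{2m}<M_{2m+2}$. Hence the factor of $v$ running from $\mu_{2m+1}$ to $M_{2m+2}$ has adjacent letters with $v_b<M_{2m}<v_{b+1}$. Let $y$ be the suffix of $v$ starting at $v_b$. A factor of $zy$ which meets both $z$ and $y$ either ends with the descent $M_{2m}v_b$ or includes the factor $M_{2m}v_bv_{b+1}\sim213$. But $\beta$ ends with an ascent and has no factor reducing to $213$. Thus $z$ also attaches on the right.
\end{proof}

\subsection{Thresholds}

Now fix consecutive patterns $\beta_1,\dotsc,\beta_r$ and a finite non-empty set $C$ of basic patterns. Let
\[
 B=\{\beta_1\oplus\dotsb\oplus\beta_r\oplus\tau:\tau\in C\},
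\]
and let $t$ be the greatest length of a pattern in $B$. A copy of a pattern in $B$ consists of factors $W_1,\dotsc,W_r$ matching $\beta_1,\dotsc,\beta_r$, a factor $W_{r+1}$ matching $\tau$ up to its dash, and a \emph{final letter}. When $\tau$ is consecutive, $W_{r+1}$ matches all of $\tau$ and there is no separate final letter.

For a word $w$ and $j\in[r]$, define the \emph{threshold} $\theta_j(i)$ to be the least possible value of the largest letter in a copy of $\beta_1\oplus\dotsb\oplus\beta_j$ within $w_1\dotsm w_i$. A copy attaining this value is a \emph{witness}. If there is no copy, put $\theta_j(i)=\infty$. Also put $\theta_0(i)=-\infty$, with an empty witness, and $\theta_{r+1}(i)=\infty$. Then $\theta_j(i)$ is weakly increasing in $j$ and weakly decreasing in $i$. When every $\beta_j$ is a single letter, these are the familiar entries in the first row of Schensted's tableau \cite{S}, which are also used in \cite{U}.

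Let $w$ have length $k>t$. For each $j\in[r]$ and each $s$ with $k-t<s\leq k$, choose a witness for $\theta_j(s)$ if one exists. A position is \emph{protected} if it is one of the last $t$ positions or is used by a chosen witness. Since $r<t$, at most $t^3$ positions are protected.

We first show that deleting unprotected letters cannot destroy all forbidden copies.

\begin{lemma}\label{lem:keep}
Suppose $R$ contains no protected position of $w$, and $(w,T)$ satisfies the criterion for no gap vector of norm at most $1$. If $u$ is an ordering of $T$ and $wu$ contains $B$, then $d_R(w)u$ contains $B$.
\end{lemma}

\begin{proof}
Take a copy in $wu$ of a pattern in $B$. If it lies within $w$, then $\vec0$ is a gap vector. If $W_{r+1}$ lies within $w$ and the final letter lies in $u$, then the unit vector for the interval containing that letter is a gap vector. Both possibilities contradict the hypothesis.

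Hence the number $j$ of factors $W_i$ lying entirely within $w$ is at most $r$. Let $s$ be the number of letters of $w$ preceding $W_{j+1}$. Since $W_{j+1}$ meets $u$ and has at most $t$ letters, we have $k-t<s\leq k$. If $j\geq1$, replace $W_1,\dotsc,W_j$ by the chosen witness for $\theta_j(s)$. Its largest letter is at most $\max W_j$, so the result is again a copy of the same pattern. This copy uses only protected letters and letters of $u$, and so it survives the deletion.
\end{proof}

To prevent the creation of copies we need a further condition. A factor $W$ of $d_R(w)$ is \emph{new} if it is not a factor of $w$. Suppose its first and last letters have positions $s$ and $e$ in $w$. For $j\in[r+1]$, we call the new factor $W$ \emph{harmful at level $j$} if
\begin{equation}\label{eq:harm}
 \theta_{j-1}(s-1)<\min W\quad\text{and}\quad \max W<\theta_j(e),
\end{equation}
and, when $j\leq r$, also $W\sim\beta_j$.

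\begin{lemma}\label{lem:create}
Suppose $R$ contains no protected position and $d_R(w)$ has no harmful factor. If $d_R(w)u$ contains $B$, then $wu$ contains $B$.
\end{lemma}

\begin{proof}
Take a copy in $d_R(w)u$, and let $s_j$ and $e_j$ be the positions in $wu$ of the first and last letters of $W_j$. Because the last $t$ letters of $w$ are retained, each $W_j$ is either a factor of $wu$ or a new factor of $d_R(w)$. We compute thresholds in $wu$. Up to position $k$ they agree with those of $w$.

We claim that $\theta_j(e_j)\leq\max W_j$ for each $j\in[r]$. The claim for $j-1$, or the definition of $\theta_0$ when $j=1$, gives $\theta_{j-1}(s_j-1)<\min W_j$. If $W_j$ is a factor of $wu$, then appending it to a witness for $\theta_{j-1}(s_j-1)$ proves the claim for $j$. If $W_j$ is new, then the claim holds because $W_j$ is not harmful at level $j$.

It follows that all letters matching $\tau$ exceed $\theta_r(s_{r+1}-1)$. Thus $W_{r+1}$ is not new, since otherwise it would be harmful at level $r+1$. A witness for $\theta_r(s_{r+1}-1)$, followed by the letters matching $\tau$, is then a forbidden copy in $wu$.
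\end{proof}

It remains to find a set $R$ to which both lemmas apply.

\begin{lemma}\label{lem:exists}
If $w$ has length $k=t^3(N(t)+4)$, then there is a non-empty set $R$ of unprotected positions such that $d_R(w)$ has no harmful factor.
\end{lemma}

\begin{proof}
If position $1$ is unprotected, take $R=\{1\}$, which creates no new factors. Otherwise positions $1$ and $k$ are both protected. There are then protected positions $c<c'$, with none between them, such that $c'-c\geq N(t)+4$. Position $c$ is not among the last $t$ positions, so it belongs to a chosen witness.

Define the \emph{level} of position $i$ to be the unique $j\in[r+1]$ with
\[
 \theta_{j-1}(i-1)<w_i<\theta_j(i-1).
\]
By \eqref{eq:harm} and the monotonicity of thresholds, every letter of a factor harmful at level $j$ has level $j$. From now on let $j$ be the level of $c$. Since $c$ belongs to a witness for some $\theta_{j'}(s)$ with $j'\leq r$ and $s\geq c$, we have $w_c\leq\theta_{j'}(s)\leq\theta_r(c-1)$. Therefore $j\leq r$.

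For $c\leq a$ and $a+2\leq b\leq c'$, consider deleting all positions strictly between $a$ and $b$. If one of these deletions creates no harmful factor, we are done. So assume that each creates a harmful factor, which necessarily includes $w_a$ and $w_b$.

Let $c+2\leq i\leq c'-2$. The pair $(a,b)=(c,i)$ shows that $i$ has level $j$ and that $w_i>\theta_{j-1}(c-1)$. The pair $(i,c')$ then shows that $w_i<\theta_j(c')$. Thus all letters of
\[
 v=w_{c+2}\dotsm w_{c'-2}
\]
have level $j$ and lie strictly between $\theta_{j-1}(c-1)$ and $\theta_j(c')$. A copy of $\beta_j$ in $v$ could be appended to a witness for $\theta_{j-1}(c-1)$, contradicting the minimality of $\theta_j(c')$. Hence $v$ avoids $\beta_j$.

Since $|v|>N(t)\geq N(|\beta_j|)$, Proposition \ref{prop:shorten} shortens $v$ to a word $v'$ avoiding $\beta_j$. Let $R$ be the set of deleted positions. Every new factor of $d_R(w)$ includes a letter of $v$, so it can be harmful only at level $j$. It would then be a copy of $\beta_j$. But a new factor of length $|\beta_j|$ lies within $v'$, because the first and last $|\beta_j|$ letters of $v$ were retained. Hence no factor is harmful.
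\end{proof}

We can now assemble the main theorem.

\begin{theorem}\label{thm:main}
Let $\beta_1,\dotsc,\beta_r$ be consecutive patterns, where $r\geq0$, and let $C$ be a finite non-empty set of basic patterns. Then
\[
 B=\{\beta_1\oplus\dotsb\oplus\beta_r\oplus\tau:\tau\in C\}
\]
admits a finite enumeration scheme. If the longest pattern in $B$ has length $t$, the depth is at most $t^3(N(t)+4)=O(t^8)$, and the deletions rely only on gap vectors of norm at most $1$.
\end{theorem}

\begin{proof}
Let $p$ be a permutation of length $t^3(N(t)+4)$. Choose its witnesses, and take $R$ from Lemma \ref{lem:exists}. These choices depend only on relative order, so they serve for every $w\sim p$. By Lemmas \ref{lem:keep} and \ref{lem:create}, $R$ is reversibly deletable for $p$. Lemma \ref{lem:build} completes the proof.
\end{proof}

When $r=0$ there are no witnesses and the proof always selects $R=\{1\}$, as in \cite{BP}. For another example, the theorem covers $12\dotsm t$ with any placement of dashes and any $t$. The eight placements for $t=4$ were handled by computer in \cite{BP}.

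\section{Cases of Guaranteed Failure}\label{sec:failure}

Lemma \ref{lem:memory} says that a finite scheme remembers only a bounded number of letters of a prefix. To rule out a finite scheme, we exhibit prefixes for which this is too few.

\begin{proposition}\label{prop:fail}
If a pattern $\sigma$ is not stacked, then $\{\sigma\}$ admits no finite scheme.
\end{proposition}

\begin{proof}
Let $\sigma$ have length $t$ and a non-separating dash after position $j\leq t-2$. After complementing if necessary, $\sigma_1<\sigma_{j+1}$. Suppose there is a scheme of depth $D$. For $0\leq i\leq D$, subtract $i(t+1)$ from every letter of $\sigma$, and write the resulting word as $a^{(i)}u^{(i)}$ with $|a^{(i)}|=j$. Let
\[
 w=a^{(0)}a^{(1)}\dotsm a^{(D)}.
\]

Each $a^{(i)}$ lies entirely above the next. So a subsequence of $w$ whose first letter is smaller than its last lies within a single $a^{(i)}$. In particular, $w$ has no subsequence order-isomorphic to $\sigma_1\dotsm\sigma_{j+1}$. If $|u|=t-j$, a copy of $\sigma$ in $wu$ must therefore use all of $u$, and then $u\sim\sigma_{j+1}\dotsm\sigma_t$. Since $t-j\geq2$, every pair $(w,T)$ with $|T|=t-j$ is feasible.

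The subsequence $w'$ given by Lemma \ref{lem:memory} misses some $a^{(i)}$ entirely. Choose $u^*\sim u^{(i)}$ with all letters strictly between $-i(t+1)$ and $1-i(t+1)$. Then $u^*$ lies below $a^{(0)},\dotsc,a^{(i)}$ and above the rest of $w$, so $w'u^*\sim w'u^{(i)}$. The word $wu^{(i)}$ contains the copy $a^{(i)}u^{(i)}$ of $\sigma$. By Lemma \ref{lem:memory}, applied to both suffixes, $wu^*$ also contains a copy.

The first letter of this copy is smaller than the first letter of $u^*$. It therefore comes after $a^{(i)}$, and so each of the first $j$ letters of the copy lies below all of $u^*$. Thus the dash after position $j$ separates, a contradiction.
\end{proof}

Theorem \ref{thm:main} and Proposition \ref{prop:fail} together give the classification.

\begin{theorem}\label{thm:single}
A single vincular pattern admits a finite enumeration scheme if and only if it is stacked, that is, if and only if every dash followed by at least two letters separates. In particular, the classical patterns of length $t\geq2$ with a finite scheme are exactly those whose underlying permutation is $12\dotsm t$, or $12\dotsm(t-2)\,t\,(t-1)$, or the complement of one of these.
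\end{theorem}

It is natural to ask whether Theorem \ref{thm:main} extends to all finite sets of stacked patterns. It does not, even when all but one of the patterns are consecutive. Our example uses the well-known rigidity of the increasing oscillation.

\begin{proposition}\label{prop:union}
Let $\gamma$ be the consecutive pattern $415263$. Let $B$ consist of $\gamma\oplus\gamma$ and all consecutive patterns of length $4$ other than $1324$ and $3142$. Then $B$ admits no finite scheme.
\end{proposition}

\begin{proof}
Suppose there is a scheme of depth $D$, and let $n=D+4$. Put $Q_j=j$ for $j\geq1$, put $P_1=13/4$, and put $P_j=j+3/2$ for $j\geq2$. Let
\[
 w=P_1Q_1\dotsm P_nQ_n,\qquad u=P_{n+1}Q_{n+1}P_{n+2}Q_{n+2}P_{n+3}Q_{n+3}.
\]
Every factor of length $4$ in $wu$ reduces to $3142$ or $1324$. A copy of $\gamma$ starts with a letter having three smaller letters to its right, and $P_1$ is the only such letter. Hence $wu$ avoids $B$.

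Form $u^*$ from $u$ by exchanging $P_{n+1}$ and $Q_{n+3}$. Both $u^*$ and the first six letters of $w$ reduce to $\gamma$, and together they form a copy of $\gamma\oplus\gamma$. So, with $w'$ as in Lemma \ref{lem:memory}, $w'u$ avoids $B$ and $w'u^*$ contains $B$.

If $j\geq4$ and $xyP_jQ_j$ is a factor of length $4$ in $w'u$, then it reduces to $3142$. Thus $x>Q_j$, which forces $x=P_{j-1}$ and $y=Q_{j-1}$. Working leftward from $j=n+1$, we see that $w'$ is a suffix of $P_5Q_5\dotsm P_nQ_n$, possibly preceded by one extra letter. No letter of $w'$ therefore has three smaller letters to its right in $w'u^*$, and so $w'u^*$ avoids $\gamma\oplus\gamma$.

Finally, the exchanged letters are adjacent in value and five positions apart. The exchange thus changes the reduction of no factor of length $4$. Hence $w'u^*$ avoids $B$, a contradiction.
\end{proof}

\section{The Limits of Automated Discovery}\label{sec:limits}

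When a computer search finds no scheme of a given depth, a deeper scheme may still exist. We now ask whether any algorithm can settle the matter for an arbitrary finite set $B$.

\subsection{Classical Patterns}

Let $B$ be a set of classical patterns of length at most $t$, where $t\geq2$. Call a position $x$ of a word $w$ \emph{essential} if there are words $u$ and $u^*$ on the same set of letters such that
\begin{equation}\label{eq:ess}
 wu\text{ avoids }B,\qquad wu^*\text{ contains }B,\qquad d_{\{x\}}(w)u^*\text{ avoids }B.
\end{equation}
Classical avoidance passes to subsequences. Consequently deletions create no copies, and the spacing vector of any infeasible pair is a gap vector. It follows that $\{x\}$ is reversibly deletable whenever $x$ is not essential.

Given \eqref{eq:ess}, choose a forbidden copy in $wu^*$, and discard from $u$ and $u^*$ all letters outside this copy. The conditions \eqref{eq:ess} persist. The copy now has the form $au^*$, where $a$ is a subsequence of $w$ including $w_x$. We call $(a,u^*,u)$, with the letter $w_x$ marked, a \emph{certificate} for $x$. Since $|u|<t$, whether a position is essential can be decided by a finite check. This much is Vatter's test for deletability \cite{V}.

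Fix a certificate for each essential position. The \emph{type} of a pair $x<y$ of essential positions records the following data:
\begin{itemize}
 \item for each of the two certificates, the lengths of $a$ and $u^*$, the place of the marked letter in $a$, and the rearrangement taking $u^*$ to $u$;
 \item the comparisons ($<$, $=$ or $>$) between the values of all letters listed in the two copies $au^*$;
 \item the comparisons between the positions in $w$ of all letters listed in the two words $a$.
\end{itemize}
There are at most $\kappa=(t^3\,t!)^2(2t)^{4t}$ types. By Ramsey's theorem \cite{R}, there is a computable number $\rho(t)$ such that every coloring of the pairs from $[\rho(t)]$ with $\kappa$ colors has $t+1$ elements whose pairs all receive one color. The next proof stretches such a set to arbitrary size, a device which also goes back to \cite{R}.

\begin{lemma}\label{lem:stretch}
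If some word $w$ has $\rho(t)$ essential positions, then for every $n$ some word has at least $n$ essential positions.
\end{lemma}

\begin{proof}
Choose $t+1$ essential positions of $w$ whose pairs all have the same type. Take $n$ formal certificates, numbered $1,\dotsc,n$, and declare that each pair $i<j$ has this type. Any $t+1$ or fewer of them compare exactly as the same number of actual certificates do.

Transitivity involves at most three certificates, and $t+1\geq3$. So the declared comparisons of values form a linear order with ties, as do the declared comparisons of positions. Two letters from the parts $a$ are tied in value exactly when they are tied in position, and no such letter is tied with a letter from a part $u^*$. We may therefore identify tied letters and assign real values, so that the letters from the parts $a$ form a word $\hat w$. Certificate $i$ supplies suffixes $u_i$ and $u_i^*$ and a marked position $x_i$ of $\hat w$. The positions $x_i$ are distinct.

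By construction $\hat wu_i^*$ contains $B$. A forbidden copy in $\hat wu_i$ or in $d_{\{x_i\}}(\hat w)u_i^*$ would draw its letters from certificate $i$ and at most $t$ others. Replacing these, in order, by actual certificates would give a copy contradicting \eqref{eq:ess} for $w$. Hence every $x_i$ is essential.
\end{proof}

\begin{theorem}\label{thm:classical}
If a set of classical patterns of length at most $t$ admits a finite enumeration scheme, then it admits one of depth at most $\rho(t)$. It is decidable whether a finite set of classical patterns admits a finite scheme.
\end{theorem}

\begin{proof}
Test whether every $p\in\Sym{\rho(t)}$ has a position which is not essential. If so, Lemma \ref{lem:build} gives a scheme of depth at most $\rho(t)$.

If not, suppose there were a scheme of some depth $D$. Lemma \ref{lem:stretch} gives a word $w$ with more than $D$ essential positions. The subsequence $w'$ of Lemma \ref{lem:memory} omits one of them, say $x$. Take $u$ and $u^*$ as in \eqref{eq:ess}. Their letters form a feasible pair with $w$. But $wu^*$ contains $B$, while $w'u^*$ is a subsequence of $d_{\{x\}}(w)u^*$ and avoids $B$. This contradicts Lemma \ref{lem:memory}.
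\end{proof}

\subsection{Vincular Patterns}

Adjacency conditions can force a word to spell out a computation, and this changes the answer. Garrabrant and Pak \cite{GP} earlier simulated Turing machines with classical patterns in order to study the parity of counting sequences. Our encoding is different, and is based on the standard space-time diagram of a machine.

Let $\mathcal M$ be a deterministic Turing machine started on the first square of a blank one-way infinite tape. We assume that it never leaves the tape and that a halted configuration repeats forever. Let $C_n$ list the first $n+2$ squares at time $n$, with the state recorded in the scanned square. Form the infinite sequence
\[
 \xi_1\xi_2\xi_3\dotsm=\#C_0\#C_1\#C_2\dotsm
\]
over a finite alphabet $\Gamma$. It is not eventually periodic, because the distances between successive symbols $\#$ are unbounded.

Call each position of $\#C_n$ the \emph{parent} of the corresponding position of $\#C_{n+1}$. The last position of each $\#C_{n+1}$ has no parent, nor do the positions of $\#C_0$. Thus $1$ is the parent of $4$. From $\mathcal M$ we can compute a function $F\colon\Gamma^3\to\Gamma$ such that, whenever $i$ is the parent of $j$, we have $j\geq i+3$ and:
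\begin{itemize}
 \item[(a)] If $\xi_{i+1}\neq\#$, then $\xi_{j+1}=F(\xi_i,\xi_{i+1},\xi_{i+2})$, and $i+1$ is the parent of $j+1$.
 \item[(b)] If $\xi_{i+1}=\#$, then $\xi_{j+1}$ is blank, $\xi_{j+2}=\#$, and $i+1$ is the parent of $j+2$.
\end{itemize}

Identify $\Gamma$ with a subset of some $\Sym{g}$, and let $\ell=g+4$. A \emph{cell} is a word $h\,q\,a\,b\,e_1\dotsm e_g$ in which $h$ is the largest letter, $q<a<b$, and $\red(e_1\dotsm e_g)\in\Gamma$. This element of $\Gamma$ is its \emph{symbol}. A cell \emph{points to} an earlier cell if its letter $q$ lies between the letters $a$ and $b$ of the earlier cell. A \emph{start} is an increasing factor of length $\ell+2$. We impose three rules for every start $S$ in a word:
\begin{enumerate}
 \item If at least $4\ell$ letters follow $S$, then the first $4\ell$ of them form cells with symbols $\xi_1,\dotsc,\xi_4$, and the fourth cell points to the first.
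 \item Suppose that somewhere after $S$ there is a factor $K_1K_2K_3$ made of three cells. Suppose that somewhere after it there is a factor $L_1L_2L_3$, with each $|L_i|=\ell$, in which $L_1$ is a cell pointing to $K_1$. If the symbol of $K_2$ is not $\#$, then $L_2$ is a cell pointing to $K_2$, and its symbol is $F$ applied to the symbols of $K_1,K_2,K_3$. Otherwise $L_2$ and $L_3$ are cells with symbols blank and $\#$, and $L_3$ points to $K_2$.
 \item No cell after $S$ has a symbol recording a halting state.
\end{enumerate}
A violation is determined by the relative order of the letters in at most three disjoint factors of fixed lengths. Obeying the rules is therefore equivalent to avoiding a finite set $B_{\mathcal M}$, computable from $\mathcal M$. Each of its patterns has at most two dashes, and every copy of one begins with a start.

\begin{lemma}\label{lem:force}
Suppose a word avoids $B_{\mathcal M}$ and has a start followed by at least $n\ell$ letters, where $n\geq4$. Then the first $(n-1)\ell$ of these letters form cells with symbols $\xi_1,\dotsc,\xi_{n-1}$.
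\end{lemma}

\begin{proof}
Divide the letters after the start into groups of $\ell$. Suppose that the first $j$ groups are cells with the required symbols, that $j$ has a parent $i$, and that cell $j$ points to cell $i$. Rule 1 gives this for $j=4$. If $j+2\leq n$, then rule 2 together with (a) or (b) gives it for $j+1$ or $j+2$. Thus it holds for some $j\geq n-1$.
\end{proof}

\begin{theorem}\label{thm:undec}
The set $B_{\mathcal M}$ admits a finite enumeration scheme if and only if $\mathcal M$ halts. Hence it is undecidable whether a finite set of vincular patterns admits a finite scheme, even when each pattern has at most two dashes.
\end{theorem}

\begin{proof}
Suppose $\mathcal M$ halts. By Lemma \ref{lem:force} and rule 3, there is a $D\geq\ell+2$ such that every $p\in\Sym{D}$ beginning with a start contains $B_{\mathcal M}$. For any other $p\in\Sym{D}$, the first letter belongs to no forbidden copy, whatever letters follow $p$. Deleting it creates no adjacency, so $\{1\}$ is reversibly deletable. Lemma \ref{lem:build} gives a finite scheme.

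Now suppose $\mathcal M$ does not halt. Build an infinite word $\Omega$ from a start with letters in the interval $(3,4)$, followed by cells with symbols $\xi_1,\xi_2,\dotsc$. Let cell $j$ begin with $h_jq_ja_jb_j$, and let its remaining letters be negative. Choose
\[
 h_j\in(2,3),\qquad 1<a_1<b_1<a_2<b_2<\dotsb<2.
\]
Choose $q_j\in(a_i,b_i)$ if $i$ is the parent of $j$, and $q_j\in(0,1)$ if $j$ has no parent.

After the initial start, every factor of length $\ell$ includes exactly one $h_j$, which is its largest letter. So the only cells there are the intended ones. Each $h_j$ begins a descent, so increasing factors there have at most $\ell$ letters. The initial start is also followed by a descent, and thus it is the only start. By (a) and (b), every finite prefix of $\Omega$ obeys the three rules.

Assume there is a scheme of depth $D$. Write $\Omega=wU$, where $w$ includes the start and $|w|>D$, and take $w'$ from Lemma \ref{lem:memory}. Then every finite prefix of $w'U$ avoids $B_{\mathcal M}$.

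First suppose that $w'U$ has a start $S$, which must begin in $w'$. By Lemma \ref{lem:force}, the letters after $S$ form cells with symbols $\xi_1,\xi_2,\dotsc$. Those lying within $U$ are intended cells of $\Omega$. Now $S$ begins at most $D$ letters before $U$, while the start of $\Omega$ begins more than $D$ letters before $U$. Hence there is a $\delta>0$ such that, for all large $n$, the $n$th cell after $S$ is cell $n+\delta$ of $\Omega$. This gives $\xi_n=\xi_{n+\delta}$ for all large $n$, which is impossible.

Therefore $w'U$ has no start. Take a long prefix $u$ of $U$. Form $u^*$ by keeping the first $\ell+1$ letters of $u$ and arranging the rest in decreasing order. A start in $w'u^*$ would have to use exactly one rearranged letter. Its other letters would then be an increasing factor of $U$ of length $\ell+1$, and there is no such factor. So $w'u^*$ has no start and avoids $B_{\mathcal M}$.

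On the other hand, no cell is decreasing, so Lemma \ref{lem:force} shows that $wu^*$ contains $B_{\mathcal M}$ once $u$ is long enough. Since $wu$ avoids $B_{\mathcal M}$, the letters of $u^*$ form a feasible pair with $w$. This contradicts Lemma \ref{lem:memory}.
\end{proof}

\section{Exact Success Rates}\label{sec:rates}

Baxter and Pudwell searched for schemes of depth at most $5$ with gap vectors of norm at most $2$. They grouped patterns into symmetry classes under reversal and complement, and also under inverse for classical patterns. A class counts as a success if one of its members has a scheme. Theorem \ref{thm:single} gives the number of successes when no search bounds are imposed.

Table \ref{tab:rates} sorts the classes by \emph{block type}, which is the list of lengths of the dash-free pieces, taken up to reversal. For example, a pattern of type $(1,3,1)$ or its reverse is stacked exactly when its first or last letter is $1$ or $5$. There are $48+48-12=84$ such patterns. Four are fixed by reverse-complement and none by reverse or complement alone, giving $(84+4)/4=22$ classes. The other entries are found in the same way.

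\begin{table}[htb]
\centering
\begin{tabular}{|r|r|r||r|r|r|}
\hline
Block type & Classes & Successes & Block type & Classes & Successes\\
\hline
(4)       & 8  & 8  & (5)         & 32 & 32\\
(3,1)     & 12 & 12 & (4,1)       & 60 & 60\\
(2,2)     & 8  & 3  & (3,2)       & 60 & 12\\
(2,1,1)   & 12 & 4  & (3,1,1)     & 60 & 12\\
(1,2,1)   & 8  & 6  & (1,3,1)     & 32 & 22\\
(1,1,1,1) & 7  & 2  & (2,2,1)     & 60 & 12\\
          &    &    & (2,1,2)     & 32 & 3\\
          &    &    & (2,1,1,1)   & 60 & 4\\
          &    &    & (1,2,1,1)   & 60 & 8\\
          &    &    & (1,1,1,1,1) & 23 & 2\\
\hline
Length 4  & 55 & 35 & Length 5    & 479 & 167\\
\hline
\end{tabular}
\caption{Symmetry classes containing a pattern with a finite scheme}
\label{tab:rates}
\end{table}

For length $4$ the counts agree with those of \cite{BP} in every block type. Hence the $20$ classes on which their search failed have no scheme of any depth. For length $5$ they report $144$ successes, and the true number is $167$.

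\section{Conclusions and Future Directions}

Theorem \ref{thm:main} extends the guarantee of Baxter and Pudwell to a family which includes, up to complement, every single pattern with a finite scheme. For finite sets of classical patterns, Theorem \ref{thm:classical} gives an exact test. For finite sets of vincular patterns, Theorem \ref{thm:undec} shows that no computable test exists.

Our depth bounds are far larger than the depths observed in \cite{BP}. It would be useful to know whether every stacked pattern of length $t$ has a scheme of depth $O(t^2)$, and whether $\rho(t)$ can be replaced by a polynomial. We also do not know whether Theorem \ref{thm:undec} remains true for patterns with at most one dash.

Finally, the absence of a finite scheme does not exclude a polynomial-time algorithm. \'Ulfarsson \cite{U} gives one for each pattern $1\oplus\dotsb\oplus1\oplus2\dd3\dd1$, although by Theorem \ref{thm:single} none of these has a finite scheme. The thresholds of Section \ref{sec:success} may allow the single letters in that family to be replaced by arbitrary consecutive patterns.

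\end{document}
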